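\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
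\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title[Uniqueness for massive point vortices]{Uniqueness for the vortex-wave system with gyroscopic effects and H\"older vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many massive point vortices in a 2D ideal fluid with bounded, compactly supported vorticity. Lacave and Miot proved uniqueness when the initial vorticity is constant near the vortices. We prove it when the initial vorticity is of class $C^\beta$ near the vortices, for any $\beta>1/5$. One may also add any measurable function which vanishes at the vortices to an order greater than one. Uniqueness holds among all weak solutions up to the first collision, hence globally if the circulations have one sign. The proof averages the interaction of each pair of fluid particles over their rotation around a vortex.
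\end{abstract}

\maketitle

\section{Introduction}

This article deals with uniqueness for the system
\begin{equation}\label{syst}
\begin{cases}
\partial_t\omega+\div(v\omega)=0,\\
\displaystyle v=u+\sum_{j=1}^N\gamma_jK(x-h_j),\quad u=K*\omega,\quad K(x)=\frac{x^\perp}{2\pi|x|^2},\\
\displaystyle m_j\ddot h_j=\gamma_j\Big(\dot h_j-u(t,h_j)-\sum_{i\ne j}\gamma_iK(h_j-h_i)\Big)^\perp,\quad j=1,\dots,N,
\end{cases}
\end{equation}
where $m_j>0$ and $\gamma_j\in\R$. The initial data are
\begin{equation}\label{data}
\omega(0)=\omega_0\in L^\infty_c(\R^2),\qquad (h_j,\dot h_j)(0)=(h_{j,0},\ell_{j,0}),\quad\text{with distinct }h_{j,0}.
\end{equation}

The system describes point masses which carry a circulation and are accelerated by a lift force. Glass, Lacave and Sueur \cite{GLS} obtained it for $N=1$ by shrinking a rigid body of fixed mass. For general $N$, Lacave and Miot \cite{LM} constructed weak solutions up to the first collision, and excluded collisions when the $\gamma_j$ have one sign. They also proved uniqueness when $\omega_0$ is constant near each $h_{j,0}$ \cite[Theorem 1.5]{LM}.

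For $m_j=0$ one recovers the vortex-wave system of Marchioro and Pulvirenti \cite{MP}, whose uniqueness was studied in \cite{Sta,LM09}. For one massless vortex, Meyer \cite{Mey} recently replaced local constancy by the condition $|\omega_0(x)-\omega_0(h_0)|\le C|x-h_0|^\alpha$ with $\alpha>2$. This condition still excludes generic smooth data, and he suggested that further cancellations due to the fast rotation could lead to Lipschitz data. Massive vortices bring a further difficulty. They do not follow the fluid, so the streamlines at distance $r$ differ from concentric circles by a relative amount $r$ instead of $r^2$.

\subsection*{Main results}
We use the notion of solution of \cite{LM}.

\begin{definition}
A weak solution of \eqref{syst}--\eqref{data} on $[0,T]$ consists of a weak-$*$ continuous $\omega\in L^\infty(0,T;L^1\cap L^\infty)$ and of non-colliding paths $h_j\in C^2([0,T])$ which take the data \eqref{data}, solve the PDE in distributions and solve the ODEs pointwise.
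\end{definition}

Our assumption is that, for each $j$ and almost everywhere near $h_{j,0}$,
\begin{equation}\label{H}\tag{H}
\omega_0(x)=f_j(x)+O(|x-h_{j,0}|^\alpha),\qquad f_j\in C^\beta,\quad \beta>\tfrac15,\quad\alpha>1 .
\end{equation}
The remainder is only measurable, and nothing is added to \eqref{data} away from the vortices.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every $T>0$, the problem \eqref{syst}--\eqref{data} has at most one weak solution on $[0,T]$.
\end{theorem}

This contains the uniqueness theorem of \cite{LM}. It covers all data which are smooth, Lipschitz or $C^\beta$ with $\beta>1/5$ near the vortices, and also Meyer's pointwise condition with $\alpha>1$ in place of $\alpha>2$. With the existence result \cite[Theorem 1.2]{LM} we obtain:

\begin{corollary}
Under \eqref{H}, there is exactly one weak solution up to the first collision. If the $\gamma_j$ have the same sign, there is exactly one global weak solution.
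\end{corollary}

On the way we prove the following estimates for the flow $X$ of $v$.

\begin{theorem}\label{thm:flow}
Assume \eqref{H} and consider any weak solution on $[0,T]$. If $r=|x-h_{j,0}|>0$ is small enough and $|x-x'|\le r/2$, then for $t\le T$,
\[
\big||X(t,x)-h_j(t)|-r\big|\le Cr^2,\qquad |X(t,x)-X(t,x')|\le C\big(r^{-2}|x-x'|+r^{18}\big).
\]
\end{theorem}

\begin{remark*}
We do not treat the endpoints in \eqref{H}, and we do not prove that the exponents are optimal. The following heuristic, which is not used below, suggests that they are. A strain of size $a$, in resonance with the eccentricity of an orbit of radius $r$, separates nearby particles at the rate $\sqrt{a/r}$. Such a strain can be sustained for a unit time by data oscillating at wavelength $r^5$, and \eqref{H} allows $a=r^{5\beta}+r^\alpha$.
\end{remark*}

Section~\ref{sec:basic} introduces coordinates adapted to a vortex and treats the interaction between distant scales. Section~\ref{sec:av} contains the averaging estimates. Theorems~\ref{thm:flow} and~\ref{thm:main} are proved in Sections~\ref{sec:flow} and~\ref{sec:uniq}.

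Let us describe the method. Let $\Psi$ be the stream function in the frame of a vortex, and $P=\partial_t\Psi$. A particle at distance $r$ turns with angular velocity of order $r^{-2}$, and its value of $\Psi$ changes at the rate $P$. To keep nearby particles together, one has to bound the time integral of $r^{-2}$ times the angular derivative of $P$. The integrand splits into three terms, of sizes $r^{\beta-2}$, $r^{\beta-1}$ and $r^\beta$. The first is almost a time derivative along each pair of particles. The second is not, but we show that the radial regularity of $\omega_0$ reduces its time average to about $r^{5\beta-1}$. These arguments need a regular flow. We therefore apply them to a truncated system, and then show by an $L^2$ contraction that every weak solution stays very close to it.

The use of $\Psi$ as a radial variable comes from \cite{Mar,LM}. Meyer \cite{Mey} used it to compare two solutions, with an anisotropic distance like our $d$. The normal forms of Section~\ref{sec:basic} follow classical averaging theory, and Lemma~\ref{lem:av} is a Lagrangian form of velocity averaging \cite{GLPS}. The final step follows Yudovich \cite{Yud} and Loeper \cite{Loe}.

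\step{Notations.} Vortices with $\gamma_j=0$ are free and act on nothing, so we discard them. Decreasing the exponents, we assume $\alpha=5\beta$ and $\beta\le2/9$. We set
\[
\eps=\tfrac12(5\beta-1)\le\tfrac13\beta,\qquad\kappa=\tfrac12(1+\beta).
\]
The constant in $A\ls B$ may depend on the solutions, on $T$ and on fixed cutoffs, but not on the scales $r,\rho,k,\theta,\delta$. We write $A\la B$ for $A\ls|\ln r|^CB$. A function is $O_n(a)$ if its space derivatives of order at most $n$ are $O(a)$. Frequencies $k$ belong to $\{1,2,4,\dots\}$. A prime denotes evaluation at the label $x'$.

\section{Some basic properties of weak solutions}\label{sec:basic}

\subsection{The flow and a decomposition of the vorticity}
Fix a weak solution. The field $u$ is bounded, continuous, and log-Lipschitz in space. By \cite[Theorem 1.4]{LM}, $\omega$ has bounded support and is transported by the flow $X$. The energy estimate \cite[Proposition 3.3]{LM}, used as in the proofs of Propositions 3.6 and 3.7 there, gives on bounded sets
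\begin{equation}\label{dist}
C^{-1}|x-h_{j,0}|\le|X(t,x)-h_j(t)|\le C|x-h_{j,0}|.
\end{equation}
Since $v$ is log-Lipschitz away from the vortices, this extends from almost every $x$ to every $x$ other than the $h_{j,0}$. Thus $X(t)$ is an area-preserving homeomorphism between the punctured planes.

Let $\bar\omega_j=f_j(h_{j,0})$. Multiply $\omega_0-\bar\omega_j$ by a smooth cutoff which equals $1$ on $B(h_{j,0},r_0/2)$ and is supported in $B(h_{j,0},r_0)$, with $r_0$ small. Let $g_j(t)$ be the transport of this product by $X$, and let $\omega_e=\omega-\sum g_j$. By \eqref{dist}, $|g_j|\ls|x-h_j|^\beta$. We often sum over dyadic annuli $|x-h_j|\approx\rho$, on which $\int|g_j|\ls\rho^{2+\beta}$.

Also, $\omega_e=\bar\omega_j$ on a disc of fixed radius around $h_j(t)$. Cutting off $K(x-h_j)$ radially well inside this disc does not change the equation for $\omega_e$. Hence $\omega_e$ is also transported by the flow $X^\circ$ of a bounded, log-Lipschitz, divergence-free field. We may assume that $X^\circ=X$ outside the balls $B(h_{j,0},r_0)$.

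\begin{lemma}\label{lem:time}
We have $u\in C^\kappa([0,T]\times\R^2)$, and therefore $\ddot h_j\in C^\kappa([0,T])$.
\end{lemma}

\begin{proof}
Consider a density bounded by $a$ in a disc of radius $\rho$. If an area-preserving map displaces it by at most $l$, its velocity field changes by $O(al\ln(2+\rho/l))$. This settles $\omega_e$. In the frame of $h_j$, an annulus of $g_j$ is displaced by $O(\min(\rho,s/\rho))$ in time $s$. The total change is bounded by
\[
\sum_{\rho\le\sqrt s}\rho^{1+\beta}+\sum_{\rho>\sqrt s}s\rho^{\beta-1}\ln(2+\rho^2/s)\ls s^\kappa .
\]
The change of frame is handled by the log-Lipschitz bound.
\end{proof}

\subsection{Coordinates near a vortex}
Fix $j$. After a reflection and a rescaling of time, $\gamma_j=2\pi$. Let $Y\in\mathbb C$ be the position relative to $h_j(t)$, let $r=|Y|$, and put
\[
\zeta=(\arg Y,\ln|Y|)\in\M=(\R/2\pi\mathbb Z)\times\R,\qquad\Omega(\zeta)=\ee^{-2\zeta_2}.
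\]
From now on, particles near $h_j$ are labelled by $x=\zeta(0)\in\M$. They solve $\dot\zeta=\bu:=\Omega(\zeta)(\partial_2\Psi,-\partial_1\Psi)$, where
\begin{equation}\label{Psi}
\Psi=\zeta_2+\phi_e+\int G(\zeta-\zeta(t,x'))\,\fm(x')\,dx',\qquad G(\zeta)=\frac1{2\pi}\ln|1-\ee^{\zeta_2+i\zeta_1}|,
\end{equation}
and $\fm=\ee^{2x_2}g_j(0)$. For small $Y$, the external part is
\begin{equation}\label{phie}
\phi_e=\frac{\bar\omega_j}4|Y|^2+\dot h_j^\perp\cdot Y+\int G_e(Y,X'(t)-h_j(t))\,d\mathfrak n .
\end{equation}
Here $\mathfrak n$ is the circulation carried by the following particles $X'$: those of $\omega_e$ (moved by $X^\circ$), those of $g_i$ for $i\ne j$, and the other vortices. The kernel $G_e(Y,Y')$ is $\frac1{2\pi}\ln|1-Y/Y'|$, cut off radially near $Y'=0$. It is smooth and vanishes for $Y=0$.

A \emph{$k$-bump} is a function $\Gamma$ on $\M$, supported in $|\zeta|\le C/k$, with $|\nabla^n\Gamma|\le C_nk^n$. Write
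\[
G=G_\infty+\sum_kG_k .
\]
Here $G_\infty$ is $G$ times a smooth function of $\zeta_2$, equal to $0$ for $|\zeta_2|\le1$ and to $1$ for $|\zeta_2|\ge2$. Each $G_k$ is a $k$-bump supported in $|\zeta_2|\le2$. To construct them, cut off $\frac1{2\pi}\ln|\zeta|$ to get a function $G_*$, take $G_*(k\zeta)-G_*(2k\zeta)$, and put the smooth remainder into $G_1$. Let $\phi_\infty,\phi_k$ be the corresponding parts of the integral in \eqref{Psi}. Set $\Psi_f=\zeta_2+\phi_e+\phi_\infty$. We denote by $P,P_e,P_f,P_\infty,P_k$ the time derivatives of $\Psi,\phi_e,\Psi_f,\phi_\infty,\phi_k$ \emph{at fixed $\zeta$}. Finally, let
\[
b=u(t,h_j)+\sum_{i\ne j}\gamma_iK(h_j-h_i)-\dot h_j\in C^\kappa,\qquad B(b,\zeta)=-b^\perp\cdot Y.
\]

\begin{lemma}\label{lem:size}
For small $r$ we have $\Psi_f=\zeta_2+B(b,\zeta)+O_\infty(r^2)$, $P_f=O_\infty(r^\beta)$ and
\begin{equation}\label{size}
|\nabla^n\phi_k|\ls r^{2+\beta}k^{n-2},\qquad|\nabla^nP_k|\ls r^\beta k^{n-1}.
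\end{equation}
Moreover $P_e=O_\infty(r)$, and $P_e$ changes by $O_\infty(rs^\kappa)$ in time $s$.
\end{lemma}

\begin{proof}
A particle at distance $\rho$ has $|\dot\zeta_1|\ls\rho^{-2}$ and $|\dot\zeta_2|\ls\rho^{-1}$. This gives \eqref{size}. It also gives $P_\infty=O_\infty(r^\beta)$, because $\partial_1G_\infty=O_\infty(\min(r/\rho,\rho/r))$ and $\partial_2G_\infty=O_\infty(\min(1,r/\rho))$. Next, $G_\infty+\frac1{2\pi}\operatorname{Re}(Y/Y')=O_\infty(\min(r/\rho,r^2/\rho^2))$. Summing against $\rho^{2+\beta}$ yields the expansion of $\Psi_f$.

For $P_e$, differentiate \eqref{phie} and use Lemma~\ref{lem:time}. Only the particles of $g_i$ need a comment. At distance $\rho$ from $h_i$, the integrand is $O_\infty(r/\rho)$. In time $s$ it changes by $O_\infty\big(r\rho^{-1}\min(1,s/\rho^2)+r(s/\rho)^\kappa\big)$. We sum again against $\rho^{2+\beta}$.
\end{proof}

Along a trajectory $\frac d{dt}\Psi=P$, so
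\begin{equation}\label{conf0}
|\zeta_2(t,x)-x_2|\ls r^\beta .
\end{equation}

We now remove the term $B$. Extend $b$ by constants outside $[0,T]$, and let $b_y(t)$ be its mollification at the time scale $\ee^{2y_2}$. Define coordinates $y$ by
\[
\zeta=\Theta(t,y)=y+\nu(t,y),\qquad\nu=-(3\partial_1B,B)(b_y(t),y).
\]
Then $b_y-b=O_\infty(r^{1+\beta})$, $\nu=O_\infty(r)$ and $\partial_t\nu=O_\infty(r^\beta)$. The function $\nu$ contains only the harmonics $\ee^{\pm iy_1}$. As $b$ does not depend on $r_0$, we can fix $r_0$ so small that these coordinates cover all trajectories issued from $B(h_{j,0},r_0)$. We write $z(t,x)$ for these trajectories in the new coordinates, and regard $\Psi,P,\dots$ as functions of $(t,y)$.

For any path $z$, we set
\[
U=\dot z-\Omega(z)\be_1,\qquad V=\nabla\Theta\,U+\partial_t\nu,\qquad\text{so that}\quad\tfrac d{dt}\Theta(t,z)=\Omega(z)\partial_1\Theta+V.
\]
For the flow of a stream function, $U$ and $V$ are vector fields evaluated at $z$.

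\begin{lemma}\label{lem:coord}
If a stream function equals $\zeta_2+B(b,\zeta)+O_n(r^2)$ with $n\ge1$, then it equals $y_2+O_n(r^2)$, and $U,V=O_{n-1}(1)$. For the weak solution this holds with $n=1$. Moreover, for $|y-\bar y|\ls1$ and small $r$,
\begin{equation}\label{modU}
|U(y)-U(\bar y)|+|V(y)-V(\bar y)|\ls|y-\bar y|+r^\beta\sum_k\min(|y-\bar y|,1/k).
\end{equation}
Along a trajectory at distance $\rho$, $V$ changes by $O((s/\rho^2)^\kappa)$ in time $s\ls\rho^2$.
\end{lemma}

\begin{proof}
We have $\partial_2B=B$ and $\partial_1^2B=-B$. So $\bu\circ\Theta$ and $\Omega(y)\partial_1\Theta$ both equal $\Omega(y)(1+3B,-\partial_1B)+O_{n-1}(1)$. Together with the definition of $\nu_2$, this proves the first claim. Then \eqref{size} gives the case $n=1$ and \eqref{modU}.

Let $w$ be the fluid velocity in the frame of $h_j$, without the field of that vortex. Then $V$ is the sum of a function of $(y,b_y)$ with bounded derivatives and of the components of $(w-b_y)/Y$. By Lemma~\ref{lem:time}, at fixed $y$ it changes by $O(s^\kappa/\rho)$, which suffices since $2\kappa\ge1$. Finally, $z$ moves by $O(s/\rho^2)$ and $V$ is uniformly $C^\kappa$ in $y$.
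\end{proof}

For any family of paths $z$, and for $\star=k$ or $\infty$, we define
\begin{equation}\label{Pstar}
\begin{aligned}
\phi_\star[z](y)&=\int G_\star(\Theta(y)-\Theta(z'))\,\fm'dx',\\
P_\star[z](y)&=\int\Big(\Omega(z')\partial_{z_1'}\big[G_\star(\Theta(y)-\Theta(z'))\big]-V'\cdot\nabla G_\star(\Theta(y)-\Theta(z'))\Big)\fm'dx'.
\end{aligned}
\end{equation}
For the weak solution these are $\phi_\star$ and $P_\star$.

\subsection{The far field}
Here $r=\ee^{y_2}$ and $\rho=\ee^{z_2'}$. Expand $G_\infty(\Theta(y)-\Theta(z'))=H_1+H_2$, where
\[
H_1=G_\infty(y-z')+\nabla G_\infty(y-z')\cdot(\nu(y)-\nu(z')).
\]
Since $\nabla^2G_\infty=O_\infty(\min(r/\rho,\rho/r))$, we have $H_2=O_\infty(r\rho)$, and $\partial_tH_2=O_\infty(r)$ for $\rho>r$.

The function $\partial_{z_1'}H_1$ contains only harmonics $\ee^{i(ny_1-n'z_1')}$ with $n'\ne0$ and $|n-n'|\le1$. On its support, $\Omega(y)/\Omega(z')\notin(\ee^{-2},\ee^2)$. Hence $|n\Omega(y)-n'\Omega(z')|\gtrsim\Omega(y)+\Omega(z')$ if $n\ne0$. We can therefore solve
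\[
\big(\Omega(y)\partial_{y_1}+\Omega(z')\partial_{z_1'}\big)\varphi=\Omega(z')\partial_{z_1'}H_1
\]
by Fourier series. For $\rho\le r$ we get $\varphi,\partial_t\varphi=O_\infty(1)$. For $\rho>r$, the modes $n\ne0$ of $\varphi$ and $\partial_t\varphi$ are $O_\infty(r^3/\rho^3)$. In this range $G_\infty$ has zero angular mean, so the modes $n=0$ come only from the term with $\nu(y)$. They are $O_\infty(r^2/\rho)$, with time derivative $O_\infty(r/\rho)$.

For any family of paths with $|z_2-x_2|\ls1$ and $|U|\ls\ee^{-x_2}$, we obtain
\begin{equation}\label{far}
\begin{gathered}
P_\infty[z]=(\partial_t+\Omega\partial_1)\Phi[z]+W[z],\qquad\Phi[z]=\int\varphi(t,y,z')\fm'dx'=O_\infty(r^2),\\
W[z]=\int\big(\Omega(z')\partial_{z_1'}H_2-V'\cdot\nabla G_\infty-\partial_t\varphi-U'\cdot\nabla_{z'}\varphi\big)\fm'dx'.
\end{gathered}
\end{equation}
The last bracket is affine in $U'$. Its coefficients, like $\varphi$, are $O_\infty(r/\rho)$ in $(y,z')$.

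\begin{proposition}\label{prop:far}
For small fixed $r$ and $|y_2-\ln r|\ls1$, we can write
\[
P_f=\bar P(t,y_2)+(\partial_t+\Omega\partial_1)\Phi_1+\Phi_2,\qquad\bar P=O_\infty(r^\beta),\quad\Phi_1,\Phi_2=O_\infty(r^{2+\beta}|\ln r|).
\]
Consequently, along a path in this region with $U=O(1)$, and for $|w|+|\dot w|\ls1$,
\begin{equation}\label{farint}
\Big|\int_0^tw\,\partial_1^nP_f(s,z)\,ds\Big|\la r^{2+\beta},\qquad n=1,2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar P$ be the mean of $P_f$ in $y_1$, and remove this mean from every term of \eqref{far} and from $P_e$. Then $\Phi$, the terms of $W$ which contain $\varphi$, and the part of $W$ with $\rho\le r$ are all $O_\infty(r^{2+\beta})$.

Let $W_1=O_\infty(r)$ be the rest, including $P_e$. By Lemma~\ref{lem:coord}, in a time $s\le r^2$ the contribution of an annulus $\rho>r$ changes by at most $C(r/\rho)(r^2/\rho^2)^\kappa\rho^{2+\beta}=Cr^{2+\beta}$, with all derivatives. The same holds for $P_e$ by Lemma~\ref{lem:size}. Let $W_2$ be the mollification of $W_1$ at the time scale $r^2$. Then $W_1-W_2$ and $r^2\partial_tW_2$ are $O_\infty(r^{2+\beta}|\ln r|)$. With $\Phi_0=\Omega^{-1}\partial_1^{-1}W_2=O_\infty(r^3)$ we have $W_2=(\partial_t+\Omega\partial_1)\Phi_0-\partial_t\Phi_0$, which proves the decomposition.

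Along a path, $\partial_t+\Omega\partial_1=\frac d{dt}-U\cdot\nabla$. An integration by parts gives \eqref{farint}.
\end{proof}

\section{Some averaging estimates}\label{sec:av}

We now fix a small $r$ and set
\[
R=r^{-2},\qquad\cS_n=\{x\in\M:|x_2-\ln r|\le n\},\qquad d(y)=|y_1|+R|y_2|.
\]
The width $n$ is independent of $r$. The frequency cutoff $M$ is at most a fixed power of $R$, so sums over $k\le M$ cost only a factor $|\ln r|$.

\begin{definition}
A \emph{motion} on $\cS_n$ is a family of $C^1$ paths $z(t,x)$, $x\in\cS_n$, with $|z_2-x_2|\le1/10$ and $z(t)_\#dx\le C\,dy$. It is \emph{$M$-regular} if $U=O(1)$ and, for all $x,x',s,t$, the quantities $Z=z-z'$ and $\sigma=\Omega(z)-\Omega(z')$ satisfy
\begin{equation}\label{reg}
|\dot Z-\sigma\be_1|\ls|Z|+\frac1M,\qquad|\sigma(t)-\sigma(s)|\ls|Z(s)|+|t-s||\sigma(s)|+\frac1M .
\end{equation}
\end{definition}

Since $|\sigma|\approx R|Z_2|$, Gronwall's lemma then gives, for all $s,t$,
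\begin{equation}\label{bilip}
d(Z(t))\ls d(Z(s))+1/M .
\end{equation}

Given a second motion $\tilde z$ with $\tilde z(0)=z(0)$, we lift $e=\tilde z-z$ to $\R^2$ with $e(0)=0$, and put
\[
p=|e|+|\dot e|+R|e_2|.
\]
If $U=O(1)$, then $|\tilde U-U|+|\tilde V-V|\ls p$. Unless specified, $\|\cdot\|$ is the $L^2$ norm in the label.

By the density bound, a kernel $f(z(x)-\tilde z(x'))$ has row and column integrals $O(\|f\|_{L^1})$, so Schur's test applies to it. In particular, suppose that $f$ is supported in $|y_1|\ls1/k$, $|y_2|\ls a$, with $|\partial_1f|\ls Hk$ and $|\partial_2f|\ls H/a$. The difference below vanishes unless one of the two arguments is in the support, so
\begin{equation}\label{schur}
\Big\|\int|f(\tilde z-\tilde z')-f(z-z')|\,dx'\Big\|\ls H\big(a\|e\|+k^{-1}\|e_2\|\big).
\end{equation}
The same argument, for kernels composed with $\Theta$, gives for every $k$
\begin{equation}\label{dphi}
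R\big\|\nabla^n(\phi_k[\tilde z]-\phi_k[z])(\tilde z)\big\|\ls r^\beta\|e\|,\qquad n=0,1.
\end{equation}

\subsection{Averaging along a pair of particles}
In this subsection $z$ is $M$-regular, $k\le M$, and $\Gamma$ is a $k$-bump.

\begin{lemma}\label{lem:pair}
Fix $x,x'$ and a time interval $I$. Let $E(t)\in\R^2$ and $w(t)$ be Lipschitz, and let $\mu\ge\max(1/k,\sup_I|E|)$. Then
\[
R\Big|\int_Iw\,\partial_1\Gamma(Z+E)\,dt\Big|\ls\sum_{t\in\partial I}\frac{|w|}k\cK_\mu+\int_I\Big(\frac{|\dot w|}k+|w|(\mu+|\dot E|)\Big)\cK_\mu\,dt,
\]
where $\cK_\mu=Rk\,\mathbf 1_{|Z+E|\le C/k}\,(R|Z_2|+\mu)^{-1}$.
\end{lemma}

\begin{proof}
Let $d_0=d(Z(0))+1/k$. Extend $\sigma$ by a constant, and let $\Lambda(t)$ be its average over $[t,t+1/(kd_0)]$. On the support of $\Gamma(Z+E)$ we have $|Z|\ls\mu$. There, \eqref{reg} and \eqref{bilip} give
\[
|\Lambda-\sigma|\ls\mu,\qquad d_0\ls|\Lambda|+\mu\approx R|Z_2|+\mu,\qquad|\dot\Lambda|\ls k\mu d_0 .
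\]
Thus $\frac d{dt}\Gamma(Z+E)=\Lambda\partial_1\Gamma+O(k(\mu+|\dot E|))$. The function $\Lambda^\dagger=\Lambda/(\Lambda^2+\mu^2)$ satisfies there
\[
|\Lambda^\dagger|\ls\frac1{|\Lambda|+\mu},\qquad|\dot\Lambda^\dagger|+k|1-\Lambda\Lambda^\dagger|\ls\frac{k\mu}{|\Lambda|+\mu}.
\]
Hence $R\,\partial_1\Gamma=\frac d{dt}(R\Lambda^\dagger\Gamma)+O((\mu+|\dot E|)\cK_\mu)$. Multiply by $w$ and integrate by parts.
\end{proof}

Let $\cK(y)=Rk\,\mathbf 1_{|y|\le C'/k}(R|y_2|+1/k)^{-1}$, with $C'$ large. Then $\|\cK\|_{L^1}\la1$, and
\begin{equation}\label{kern}
\cK_{1/k}\le\cK(Z),\qquad\mu\cK_\mu\ls(\mu+R|E_2|)\,\cK(Z+E).
\end{equation}
For a function of $(t,x)$, write $[F]_I=\sup_I\|F\|+\int_I\|\dot F\|\,dt$.

\begin{lemma}\label{lem:av}
We have
\begin{align}
\Big|\int_I\iint\partial_1\Gamma(z-z')F_1F_2'\,dx\,dx'dt\Big|&\la\frac{[F_1]_I[F_2]_I}{Rk},\label{av2}\\
\Big\|\int\partial_1\Gamma(y-z')F_1'\,dx'\Big\|_{L^2(I\times\M)}&\la\frac rk[F_1]_I.\label{av1}
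\end{align}
\end{lemma}

\begin{proof}
For \eqref{av2}, use Lemma~\ref{lem:pair} with $E=0$, $\mu=1/k$, $w=F_1F_2'$, and Schur's test. For \eqref{av1}, expand the square and use \eqref{av2}. Indeed,
\begin{equation}\label{square}
\int\partial_1\Gamma(y-z)\,\partial_1\Gamma(y-z')\,dy=k^{-1}\partial_1\Gamma^\sharp(z-z')
\end{equation}
for some $k$-bump $\Gamma^\sharp$.
\end{proof}

In the next lemma, no regularity is required of $\tilde z$.

\begin{lemma}\label{lem:diff}
Let $|F|+|\dot F|\ls1$ and $\mathsf p=\sup_{s\le t}\|p(s)\|$. Then
\begin{align}
R\Big\|\int_0^t\!\!\int\big(\partial_1\Gamma(\tilde z-\tilde z')-\partial_1\Gamma(z-z')\big)F'dx'ds\Big\|&\la\mathsf p,\label{d2}\\
\Big\|\int\big(\partial_1\Gamma(y-\tilde z')-\partial_1\Gamma(y-z')\big)F'dx'\Big\|_{L^2((0,t)\times\M)}&\la r\,\mathsf p.\label{d1}
\end{align}
\end{lemma}

\begin{proof}
Take $\psi(x)\ge0$ with $\|\psi\|=\mathsf p$. For each pair of labels set
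\[
D=\psi(x)+\sup_{s\le t}|e|+\sup_{s\le t}|e'|,\qquad
\Pi(s)=(D+p+p')^2\sum_{a,a'\in\{0,1\}}\cK(Z+ae-a'e'),
\]
and $\langle\Pi\rangle=\Pi(0)+\Pi(t)+\int_0^t\Pi$. Each argument of $\cK$ is a difference of two motions, and $\|\sup|e|\|\ls\mathsf p$. Hence $\iint\langle\Pi\rangle\,dx\,dx'\la\mathsf p^2$.

By duality, \eqref{d2} follows from
\begin{equation}\label{pair1}
DR\Big|\int_0^tF'\big(\partial_1\Gamma(Z+e-e')-\partial_1\Gamma(Z)\big)ds\Big|\ls\langle\Pi\rangle .
\end{equation}
If $kD>1$, apply Lemma~\ref{lem:pair} to each of the two terms with $\mu=D$, and use the second bound in \eqref{kern}. If $kD\le1$, write the difference as $\int_0^1(e-e')\cdot\nabla\partial_1\Gamma(Z+a(e-e'))\,da$. Apply the lemma with $\mu=1/k$ to the bumps $k^{-1}\nabla\Gamma$ and the weights $w=k(e-e')F'$. These satisfy $|w|\ls kD\le1$ and $|\dot w|\ls k(p+p')$. The first bound in \eqref{kern} gives \eqref{pair1}.

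By \eqref{square}, \eqref{d1} follows from
\[
\frac Rk\Big|\int_0^tFF'\sum_{a,a'\in\{0,1\}}(-1)^{a+a'}\partial_1\Gamma^\sharp(Z+ae-a'e')\,ds\Big|\ls\langle\Pi\rangle .
\]
If $kD>1$, treat the four terms separately with $\mu=D$, and use $1/k<D$. If $kD\le1$, write the sum as $-\iint_{[0,1]^2}\nabla^2\partial_1\Gamma^\sharp(Z+ae-a'e')[e,e']\,da\,da'$. Apply the lemma with $\mu=1/k$ and the weights $w=kFF'e\otimes e'$. They satisfy $|w|\ls kD^2\le D$ and $|\dot w|\ls kD(p+p')$, which gives the claim.
\end{proof}

\begin{remark}\label{rem:sup}
By a Fourier expansion at scale $1/k$, every $k$-bump is a sum $\sum_{n\in\mathbb Z^2}c_n\Gamma_n$ with $|c_n|\ls(1+|n|)^{-3}$. Here the $\Gamma_n$ are fixed, and satisfy uniformly the finitely many bump bounds used above. So \eqref{av1} and \eqref{d1} remain true with a supremum over all $k$-bumps \emph{inside} the norm.
\end{remark}

\subsection{Comparison of two motions}
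We can write
\[
G_k(\Theta(y)-\Theta(z'))=G_k(y-z')+r\,\Gamma_{t,y}(y-z'),
\]
where $\Gamma_{t,y}$ and its derivatives in the parameter $y$ are $k$-bumps. From now on $F=\Omega(z)\fm$, so that $|F|+|\dot F|\ls r^\beta$ when $U=O(1)$. By \eqref{Pstar}, $P_k[z]=P_k^0+P_k^1+P_k^2$, with
\begin{gather*}
P_k^0=-\int\partial_1G_k(y-z')F'dx',\qquad P_k^1=-r\int(\partial_1\Gamma_{t,y})(y-z')F'dx',\\
P_k^2=-\int V'\cdot\nabla G_k(\Theta(y)-\Theta(z'))\,\fm'dx'.
\end{gather*}
At a particle with label in $\cS_n$, these integrals involve only labels in $\cS_{n+4}$.

\begin{definition}
A motion is \emph{$M$-good} on $\cS_n$ if it is $M$-regular on $\cS_{n+4}$ and, for $x\in\cS_n$ and $k\le M$,
\begin{equation}\label{good}
\int_0^T\sup_{|a|\le R/k}\big|\partial_1P_k^1(t,z(t,x)+a\be_1)\big|\,dt\ls r^{2+\eps}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:stab}
Let $z$ be $M$-good on $\cS_n$, and let $\tilde z$ be any motion on $\cS_{n+4}$ with $\tilde z(0)=z(0)$. Then
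\[
\sum_{k\le M}R\Big\|\int_0^t\big(P_k[\tilde z](\tilde z)-P_k[z](z)\big)ds\Big\|_{L^2(\cS_n)}\la r^\eps\sup_{s\le t}\|p(s)\|_{L^2(\cS_{n+4})}.
\]
\end{proposition}

\begin{proof}
Call the last supremum $\mathsf p$, and fix $k$. The terms $P^2_k$ contribute $O(r^\beta\mathsf p)$ by Schur's test, as in \eqref{schur}. Replacing the weight $\Omega(\tilde z)\fm$ by $F$ in $P^0_k[\tilde z]$ and $P^1_k[\tilde z]$ costs the same, because the two weights differ by $O(r^{2+\beta}p)$. After this replacement, \eqref{d2} bounds the contribution of $P^0_k$ by $r^\beta\mathsf p$, up to logarithms. By \eqref{d1}, Remark~\ref{rem:sup} and the density bound for $\tilde z$, the same is true of $(P^1_k[\tilde z]-P^1_k[z])(\tilde z)$.

It remains to consider $P_k^1[z](z+e)-P_k^1[z](z)$. We have $k|P_k^1|+|\nabla P_k^1|\ls r^{1+\beta}$. So the displacement $e_2$ contributes $O(r\mathsf p)$, and so does $e_1$ at the times when $|e_1|>R/k$. At the other times, \eqref{good} bounds the contribution pointwise by $Cr^\eps\sup_{s\le t}|e_1|$.
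\end{proof}

Suppose finally that $z,\tilde z$ are the flows of stream functions $\Psi=y_2+O_1(r^2)$ and $\tilde\Psi$. Then $\Psi(\tilde z)-\Psi(z)=e_2+O(r^2|e|)$. Subtracting also the equations of motion, we find
\begin{equation}\label{comp}
p\ls|e|+|U(\tilde z)-U(z)|+R\sum_{n=0,1}|\nabla^n(\tilde\Psi-\Psi)(\tilde z)|+R|\tilde\Psi(\tilde z)-\Psi(z)|,
\end{equation}
where $U$ is the field associated with $\Psi$. The last term is controlled through
\begin{equation}\label{energy}
\tfrac d{dt}\big(\tilde\Psi(\tilde z)-\Psi(z)\big)=\tilde P(\tilde z)-P(z).
\end{equation}

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

\subsection{A truncated system}
Fix an integer $n_0\ge2000/\eps$ and set $M^*=r^{-200}$. Let $\fm^*$ be $\fm$ times a fixed smooth function of $x_2-\ln r$, equal to $1$ on $\cS_{n_0}$ and supported in $\cS_{n_0+1}$. Let $z^*$, with $z^*(0)=z(0)$, be the flow of
\[
\Psi^*=\Psi_f+\sum_{k\le M^*}\phi_k[z^*].
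\]
Here $\Psi_f$ is the given far field of the weak solution, and $\phi_k[z^*]$ is computed with $\fm^*$.

The kernels are smooth, so this problem is solved by Picard iteration. Its flow is smooth in $x$ and preserves area in the variable $Y$. The bounds \eqref{size} hold for it. They give \eqref{conf0}, hence existence on $[0,T]$. They also show that $|\nabla P^*|\la r^\beta$ and that Lemma~\ref{lem:coord} applies with $n=2$.

\begin{proposition}\label{prop:model}
For small $r$, the motion $z^*$ is $M^*$-good on $\cS_{n_0}$. Its flow between any two times has Lipschitz constant $O(R)$ there.
\end{proposition}

\begin{proof}
We drop the stars in this proof.

\step{Step 1: the linearized flow.}
Let $\xi$ be a tangent vector transported by the flow, in the coordinates $\zeta$. With derivatives taken in these coordinates, put
\[
\tau=R\,\xi_1/\bu_1,\qquad\eta=R\,\xi\cdot\nabla\Psi,\qquad\text{so that}\quad\xi=r^2\big(\tau\bu+\eta\,\be_2/\partial_2\Psi\big).
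\]
We have $\dot\xi_1=\xi\cdot\nabla\bu_1$ and $\dot\eta=R\,\xi\cdot\nabla P$. Since $\partial_2\bu_1/(\bu_1\partial_2\Psi)=-2+O(r)$, we get
\begin{equation}\label{hill}
\dot\tau=(-2+O(r))\eta-c_1\tau,\qquad\dot\eta=(q+c_2)\tau+c_1\eta,
\end{equation}
where $c_1=\partial_2P/\partial_2\Psi$ and $q+c_2=\bu\cdot\nabla P$. In the coordinates $y$, which we use from here on,
\[
q=\Omega(z)\partial_1P(z),\qquad c_1=\partial_2P+O(r),\qquad c_2=V\cdot\nabla P+O(r).
\]
The tangent vector becomes $\hat\xi=r^2\Omega(z)\tau\be_1+O(r^2(|\tau|+|\eta|))$, and $\eta=R\hat\xi_2+O(|\hat\xi|)$.

\step{Step 2: the continuity argument.}
Let $\cS=\cS_{n_0+5}$. Our first assumption, on a time interval $[0,t_*]$ to which all integrals are restricted, is
\begin{equation}\label{B1}
|Q|\le r^\eps\quad\text{on }\cS,\qquad\text{where }Q(t,x)=\int_0^tq\,ds .
\end{equation}
On any wider fixed shell, the labels outside $\cS$ see only the far field, and satisfy this bound by \eqref{farint}.

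In the unknowns $\tau$ and $\hat\eta=\eta-Q\tau$, the system \eqref{hill} reads $\dot\tau=-2\hat\eta$, $\dot{\hat\eta}=0$, up to terms $O(r^\eps(|\tau|+|\hat\eta|))$. Therefore
\[
|\tau(t)|+|\eta(t)-\eta(s)|\ls|\tau(s)|+|t-s||\eta(s)|.
\]
This gives the Lipschitz bound $O(R)$. Now transport the segment joining $z'(s)$ to $z(s)$. Along it, $|\tau(s)|\ls|Z(s)|$ and $|\eta(s)|\ls|Z(s)|+|\sigma(s)|$. The derivative of $\Omega$ along the transported curve is $-2r^2\Omega\eta+O(|\hat\xi|)$, and $r^2\Omega(z)$ is uniformly Lipschitz in time. Integrating along the curve gives the second bound in \eqref{reg}. The first holds since $U=O_1(1)$. So $z$ is $M$-regular on $\cS$.

From now on $(\tau,\eta)$ corresponds to the derivative $\fd=-\frac12r^2\partial_{x_2}$ of the flow. Then $\tau(0)=0$ and $\eta(0)=-\frac12+O(r)$, so $\dot\tau=1+O(r^\eps)$. Thus
\begin{equation}\label{radial}
\fd z=a\be_1+O(r^2),\qquad a:=r^2\Omega(z)\tau,\qquad a\approx\tau\approx t,\qquad|\dot a|+|\eta|\ls1.
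\end{equation}

A \emph{cell} is a set $\cC_k=\{x\in\cS:d(z(0,x)-z(0,x_0))\le R/k\}$, with $x_0\in\cS$. We have
\begin{equation}\label{cell}
|\cC_k|^{1/2}\ls k^{-1}\min(k,R)^{1/2}\le(rk)^{-1}.
\end{equation}
For $k'\ge k$, a cell $\cC_k$ is covered by $O((k'/k)^2)$ cells $\cC_{k'}$. By \eqref{bilip}, the particles which ever enter the set $E_k(t)=\{y:d(y-z(t,x_0))\le CR/k\}$ have their labels in $O(1)$ cells $\cC_k$. A shift of $\cC_k$ by $O(1/k)$ in $x_2$ is also covered, within $\cS$, by $O(1)$ such cells.

Let $\theta$ range over the numbers $2^{-i}T\ge r^2$. We cut $[0,T]$ into windows $I=[\theta/2,\theta]$, except that the first one is $[0,\theta]$, with $\theta\approx r^2$. Write $\Delta f=f(x+l\be_2)-f(x)$. Our second assumption is that, for all $k\le M$, all cells and all $\theta$,
\begin{equation}\label{B2}
\int_0^\theta\|\Delta\dot\tau\|_{L^2(\cC_k)}\,dt\le r^{-\eps}\frac\theta k\qquad\text{whenever }|l|\le\frac1{kR\theta}.
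\end{equation}
Both assumptions hold for small $t_*$. It suffices to improve each by a factor $2$ and to deduce \eqref{good} from them.

\step{Step 3: use of the radial regularity.}
Fix $k$ and a window $I$ other than the first. Write $F=af$ with $f=R\fm/\tau$. By \eqref{H}, $R|\Delta\fm|\ls r^\beta|l|^\beta+r^{5\beta}$. For $l$ as in \eqref{B2}, \eqref{cell} gives
\begin{equation}\label{fifth}
R\|\Delta\fm\|_{L^2(\cC_k)}\ls\big(r^\beta(kR\theta)^{-\beta}+r^{5\beta}\big)\frac{\min(k,R)^{1/2}}k\ls\frac{r^{5\beta-1}}{\theta^\beta k}.
\end{equation}
This is where the exponents in \eqref{H} are needed. Combining \eqref{fifth} with \eqref{B2} and $\beta-\eps\ge2\eps$, we find $\theta[\Delta f]_I\ls r^{2\eps}\theta^{-1/2}/k$ on each cell.

Let $f^\flat$ be the mollification of $f$ in $x_2$ at scale $1/(kR\theta)$. For a $k$-bump $\Gamma$, evaluated at $y-z(t,x)$, an integration by parts in $x_2$ gives
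\[
\int\partial_1^2\Gamma\,F\,dx=\int\partial_1^2\Gamma\,a(f-f^\flat)\,dx+\int\partial_1\Gamma\,\fd f^\flat\,dx-\int\nabla\partial_1\Gamma\cdot(\fd z-a\be_1)f^\flat\,dx .
\]
The right side is a sum of four terms $k\int\partial_1\Gamma_i(y-z)F_i\,dx$, where the $\Gamma_i$ are $k$-bumps and the $F_i$ do not depend on $\Gamma$. On every cell, each $F_i$ satisfies
\begin{equation}\label{types}
[F_i]_I\ls r^{2\eps}\theta^{-1/2}/k\qquad\text{or}\qquad\|F_i\|_{L^2(I\times\cC_k)}\ls r^{1+\beta}\theta^{-1/2}/k .
\end{equation}
The first bound holds for $a(f-f^\flat)$ and $\fd f^\flat/k$. The second holds for $(\fd z-a\be_1)f^\flat=O(r^{2+\beta}/\theta)$, by \eqref{cell}. On the first window, $F$ itself satisfies the second bound and no splitting is needed.

For $n=1,2$, define
\[
S_k^n(t,y)=\sup_{\Gamma\ k\text{-bump}}\Big|\int\partial_1^n\Gamma(y-z)F\,dx\Big|.
\]
Restrict the weights to the $O(1)$ cells which contribute on $E_k(t)$. Use \eqref{av1} with Remark~\ref{rem:sup}, or Schur's test for the second type in \eqref{types}. In $L^2(\{t\in I,\ y\in E_k(t)\})$ we obtain
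\begin{equation}\label{S}
\|S_k^2\|\la r^{1+2\eps}\theta^{-1/2}/k,\qquad\|S_k^1\|\la r^{1+\beta}k^{-2}\min(k,R)^{1/2}.
\end{equation}
A translate of a $k$-bump by $O(1/k)$ is a $k$-bump with larger constants. So \eqref{S} also holds for the suprema of $S^n_k$ over balls of radius $O(1/k)$. Such a ball has area of order $k^{-2}$. By Cauchy--Schwarz on each window, it follows that
\begin{equation}\label{Ssup}
\int\sup_{E_k(t)}(S_k^1+S_k^2)\,dt\la r^{1+2\eps}.
\end{equation}

We need one more consequence of \eqref{types}. If $|w(s,x)|\ls s$ and $|\dot w|\ls1$, then
\begin{equation}\label{dual}
R\Big\|\int_0^tw\int\partial_1^2\Gamma(z-z')F'dx'ds\Big\|_{L^2(\cC_k)}\la\frac1k .
\end{equation}
To see this, test against $\psi$ with $\|\psi\|_{L^2(\cC_k)}=1$, so that $[w\psi]_I\ls\theta$. On each window, \eqref{av2} bounds a term of the first type by $\theta[F_i]_I$, up to logarithms. For the second type, apply \eqref{av1} to $w\psi$, with the reflected bump. This gives $Rr\theta\|F_i\|_{L^2}\ls1/k$, again up to logarithms.

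\step{Step 4: improvement of \eqref{B1}.}
Since $|\partial_1P_k^1|\ls r(S_k^1+S_k^2)$, \eqref{Ssup} proves \eqref{good}. It also shows that $P_k^1$ contributes $\la r^{2\eps}$ to $Q$. The term $P_k^2$ contributes $O(r^\beta)$ directly. The term $P_k^0$ contributes $\la r^\beta$, by Lemma~\ref{lem:pair} with $\Gamma=\partial_1G_k/k$, $E=0$, $\mu=1/k$ and $w=kr^2\Omega(z)F'$. So does $P_f$, by \eqref{farint}. Hence $|Q|\la r^{2\eps}$.

\step{Step 5: improvement of \eqref{B2}.}
Fix $k,\theta,l$ and a cell as in \eqref{B2}, and let $t\le\theta$. By \eqref{radial}, $|\Delta z|\ls1/k$ and $|\Delta\Omega(z)|\ls1/(k\theta)$. Thus
\[
\int_0^t\tau\Delta q\,ds=J(t)+O(1/k),\qquad J(t):=R\int_0^ta\,\Delta[\partial_1P(z)]\,ds.
\]
Subtract the systems \eqref{hill} at $x+l\be_2$ and at $x$. Use the unknowns $\Delta\tau$ and $\Delta\eta-\int_0^t\tau\Delta q-Q(x+l\be_2)\Delta\tau$, which are $O(r)$ at $t=0$. Gronwall's lemma gives
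\[
|\Delta\dot\tau|\ls r+\frac1k+|J|+\theta|\Delta[\nabla P(z)]|+\int_0^t\big(|J|+|\Delta[\nabla P(z)]|\big)ds .
\]
By \eqref{cell}, it is enough to prove that, in $L^2(\cC_k)$,
\begin{equation}\label{goal}
\sup_{t\le\theta}\|J(t)\|+\int_0^\theta\|\Delta[\nabla P(z)]\|\,dt\la\frac1k .
\end{equation}

Fix a frequency $k'\le M$, and let $H$ be one of $\nabla P_{k'}$, $R\partial_1P^1_{k'}$, $R\partial_1P^2_{k'}$. Then
\[
|H|+|\nabla H|/k'\ls r^{-1}(S_{k'}^1+S_{k'}^2)+k'S_{k'}^1+r+1/k' .
\]
For $P^2_{k'}$, this is seen by absorbing $R/\Omega(z')$ into the bump and writing $V(z')=V(y)+O(1/k')$. By \eqref{S} and \eqref{cell}, the right side, evaluated at $z$, has norm $\la\theta_I^{-1/2}/k'$ in $L^2(I\times\cC_{k'})$ for each window $I$ of parameter $\theta_I$. If $k'<k$, the mean value theorem gains a factor $k'/k$ in $\Delta[H(z)]$. If $k'\ge k$, we bound the two terms of the difference separately, and covering $\cC_k$ by cells $\cC_{k'}$ costs a factor $k'/k$. In both cases $\int\|\Delta[H(z)]\|_{L^2(\cC_k)}dt\la1/k$. Also $|\Delta[\nabla P_f(z)]|\ls1/k$.

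It remains to bound the contributions of $P^0_{k'}$ and $P_f$ to $J$. For $k'\ge k$, use \eqref{dual} at frequency $k'$ for each term of the difference, with the same covering. For $k'<k$, write
\[
\Delta[\partial_1P^0_{k'}(z)]=-2R\int_0^l\big(\fd z\cdot\nabla\partial_1P^0_{k'}(z)\big)(x+l'\be_2)\,dl'
\]
and insert \eqref{radial}. For the part $a\be_1$, apply \eqref{dual} with the bump $\partial_1G_{k'}/k'$ and the weight $a(x)a(x+l'\be_2)/\theta$. The result is $\la\theta R|l|\le1/k$. The part $O(r^2)$ contributes at most $C(k'/k)\int S_{k'}^2\,dt$, which \eqref{S} controls. The term $P_f$ is treated in the same way, with \eqref{farint} for $n=2$ and $\nabla^2P_f=O(1)$. This proves \eqref{goal} and closes the argument.
\end{proof}

\subsection{Return to the weak solution}

\begin{proposition}\label{prop:good}
Let $M=r^{-17}$. For small $r$, the motion $z$ of any weak solution satisfying \eqref{H} is $M$-good on $\cS_1$, and $|z_2-x_2|\ls r$ there.
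\end{proposition}

\begin{proof}
We compare $z$ with the good motion $z^*$. Let $e=z-z^*$ and $\mathsf p_n=\sup_t\|p\|_{L^2(\cS_n)}$. The two flows have the same far field, and $U^*$ is Lipschitz. By \eqref{size}, the frequencies $k>M^*$ contribute $O(R/M^*)$ to the right side of \eqref{comp}, including at $t=0$. For the others we use \eqref{dphi}, \eqref{energy} and Proposition~\ref{prop:stab}. After Gronwall's lemma, we get for $n+4\le n_0$ and small $r$
\[
\mathsf p_n\le r^{\eps/2}\mathsf p_{n+4}+r^{197}.
\]
Since $\mathsf p_{n_0}\ls R$, iteration gives $\mathsf p_{20}\ls r^{197}$. Consequently, for $|y_2-\ln r|\le15$,
\[
|U-U^*|\ls\frac1{M^*}+\sum_k\min(k\,\mathsf p_{20},1/k)\ls r^{98}.
\]
Let $z^*_{s,t}$ be the truncated flow from time $s$ to time $t$. Then
\[
e(t)=\int_0^t\nabla z^*_{s,t}(z(s))\,(U-U^*)(s,z(s))\,ds,
\]
so $|e|\ls r^{96}$ on $\cS_{10}$. The second bound in \eqref{reg} and the bound \eqref{good} therefore pass from $z^*$ to $z$, with errors $O(Rr^{96})$ and $O(M^3r^{96})$. The first bound in \eqref{reg} follows from \eqref{modU}.

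Finally, any two labels on a circle $\{x_2=\text{const}\}$ satisfy $d(Z(0))\ls1/r$. By \eqref{bilip}, $z_2$ oscillates by $O(r)$ on the image of this circle, and so does $\zeta_2$. The image surrounds the vortex and encloses the same area as the circle. Hence $|z_2-x_2|\ls r$.
\end{proof}

Theorem~\ref{thm:flow} is this last bound together with \eqref{bilip}, written in the variable $Y$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:uniq}

Consider two weak solutions with the same data, the second marked by a tilde. Suppose that they agree on $[0,t_0]$, where $t_0\ge0$. We show that they agree on a further interval whose length does not depend on $t_0$.

\step{Step 1: the quantities to be estimated.}
Use the same cutoffs for both solutions. Near each vortex, describe both $X-h_j$ and $\tilde X-\tilde h_j$ in the coordinates $\Theta$ of the \emph{first} solution. This defines $z,\tilde z,e$ and $p$ for the particles issued from $B(h_{j,0},r_0)$; we set $p=0$ for the other labels. Formula \eqref{Pstar} applied to $\tilde z$ gives the fields of the second solution. The last bound of Proposition~\ref{prop:good}, used for each solution, gives $|e_2|\ls r$. Since $\tilde U=O(1/r)$, we get
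\begin{equation}\label{apriori}
p\ls1/r .
\end{equation}

Let $\delta>0$ be small, $L=|\ln\delta|$ and $\lambda=AL$, where $A\ge1$ is chosen below. For a function of time, put $|f|_\lambda=\sup_{t_0\le t\le T}\ee^{-\lambda(t-t_0)}|f(t)|$. For functions vanishing on $[0,t_0]$, integration in time gains a factor $1/\lambda$ in this norm, and taking a running supremum costs nothing.

Let $\mathcal B$ be a ball containing the support of $\omega_0$ and all the $B(h_{j,0},r_0)$. Set
\begin{gather*}
E(t)=\|X-\tilde X\|_{L^2(\mathcal B)}+\|X^\circ-\tilde X^\circ\|_{L^2(\mathcal B)}+\sum_j\big(|h_j-\tilde h_j|+|\dot h_j-\dot{\tilde h}_j|\big),\\
\Sigma(t)=L(E+\delta)+\sum_j\int\ee^{-x_2}p\,|\fm|\,dx,\\
\cE=|E|_\lambda,\qquad\cD=\max_j\,\sup_{r\le r_0}\,r\,\big|\|p\|_{L^2(\cS_1)}\big|_\lambda .
\end{gather*}
By \eqref{apriori}, $\cD$ is finite.

Loeper's inequality \cite[Theorem 2.9]{Loe} states that
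\[
\|K*(\varrho_1-\varrho_2)\|_{L^2}\le\max_i\|\varrho_i\|_\infty^{1/2}\,W_2(\varrho_1,\varrho_2)
\]
for bounded, compactly supported densities $\varrho_i\ge0$ of equal mass, where $W_2$ is the Wasserstein distance. Applied to the positive and negative parts of the vorticity, it gives $\|u-\tilde u\|_{L^2}\ls E$. Also $|u(x)-u(x')|\ls L(|x-x'|+\delta)$. Hence
\begin{equation}\label{outer}
\|u(X)-\tilde u(\tilde X)\|_{L^2(\mathcal B)}+\|\dot X^\circ-\dot{\tilde X}{}^\circ\|_{L^2(\mathcal B)}\ls L(E+\delta).
\end{equation}
Fix a small $r_1$, on which implicit constants will not depend. From \eqref{outer} and $|\fm|\ls r^{2+\beta}$ we deduce
\begin{equation}\label{large}
\|p\|_{L^2(\cS_1)}\le C(r_1)L(E+\delta)\quad\text{for }r\ge r_1,\qquad|\Sigma|_\lambda\le Cr_1^\beta\cD+C(r_1)L(\cE+\delta).
\end{equation}
In Steps 2 and 3 we fix a vortex and $r\le r_1$. We estimate the terms of \eqref{comp} in $L^2(\cS_1)$ by norms on $\cS_5$.

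\step{Step 2: the far field.}
The contribution of $g_j$ to $u(h_j)-\tilde u(\tilde h_j)$ is at most $C\int\ee^{-x_2}|e||\fm|\,dx$. The other contributions have the smooth kernels of \eqref{phie}. So the ODE gives
\begin{equation}\label{acc}
|\ddot h_j-\ddot{\tilde h}_j|\ls\Sigma .
\end{equation}
A particle of $g_i$ at distance $\rho$ from $h_i$ satisfies $|\dot X-\dot{\tilde X}|+|\dot X||X-\tilde X|\ls(p+E)/\rho$. With \eqref{phie}, \eqref{outer} and \eqref{acc}, this gives $|\tilde P_e-P_e|\ls r\Sigma$. The kernels in \eqref{far}, as well as $\nabla G_\infty$, are $O_\infty(r/\rho)$. Therefore
\[
\tilde\Psi_f-\Psi_f,\quad\Phi[\tilde z]-\Phi[z],\quad W[\tilde z]-W[z]\quad\text{are all }O_1(r\Sigma).
\]
Write $\tilde P_f(\tilde z)-P_f(z)=(\tilde P_f-P_f)(\tilde z)+(P_f(\tilde z)-P_f(z))$. Use \eqref{far} for the first term and Proposition~\ref{prop:far} for the second. In both, $\partial_t+\Omega\partial_1=\frac d{dt}-\tilde U\cdot\nabla$ along $\tilde z$, with $\tilde U=U+O(p)$. The part $O(p)$ multiplies $\nabla(\Phi[\tilde z]-\Phi[z])$ or $\nabla\Phi_1$, which are $O(r^2)$. The mean $\bar P$ contributes $O(|e_2|)$. We conclude that
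\begin{equation}\label{fardiff}
R\Big|\int_0^t\big(\tilde P_f(\tilde z)-P_f(z)\big)ds\Big|\ls\int_0^tp\,ds+\frac1r\sup_{s\le t}\Sigma(s).
\end{equation}

\step{Step 3: the near field.}
Let $M=r^{-17}$. The frequencies $k\le M$ are covered by Propositions~\ref{prop:stab} and~\ref{prop:good}. By \eqref{size}, those above $M/\delta$ contribute $O(\delta)$ to \eqref{comp}. There remain $O(L)$ frequencies $M<k\le M/\delta$. For each of them, we claim that
\begin{equation}\label{tail}
R\Big\|\int_0^t\big(P_k[\tilde z](\tilde z)-P_k[z](z)\big)ds\Big\|\ls r^{2\eps}\Big(\|e(t)\|+\frac{\|p(t)\|}L+\int_0^t(L\|e\|+\|p\|)\,ds\Big).
\end{equation}
Following \eqref{H}, split $\fm=\ee^{2x_2}g^\flat+\fm^\sharp$, where $g^\flat=f_j-\bar\omega_j$ and $R|\fm^\sharp|\ls r^{1+2\eps}$. Write $\tilde Z=\tilde z-\tilde z'$.

\emph{The H\"older part.} Both flows preserve area, so a constant vorticity contributes nothing to $P_k$. For the target label $x$, we may therefore replace $g^\flat(x')$ by $g^\flat(x')-g^\flat(x)$. By \eqref{bilip},
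\[
|g^\flat(x')-g^\flat(x)|\ls(R|Z|+1/M)^\beta\ls r^3(1+k|Z|).
\]
This factor multiplies the difference of $\ee^{2x_2'}\dot\zeta'\cdot\nabla G_k(\zeta-\zeta')$ between the two solutions. If $|e-e'|\le1/k$, this difference is $O(k^2(p+p'))$, and $k|Z|\ls1$ on its support. Otherwise it is $O(k)$, and $1+k|Z|\ls k|e-e'|$ on its support. By Schur's test, the contribution to \eqref{tail} is $O(r\int\|p\|)$.

\emph{The remainder.} For $\fm^\sharp$, the terms $P_k^1$ and $P_k^2$ contribute $O(r^{2\eps}\int\|p\|)$ by Schur's test, as in \eqref{schur}. For $P_k^0$, let $a_0=Lr/k$ and let $\chi$ be a smooth cutoff equal to $1$ near $0$. Set
\[
A_k(y)=\chi(y_2/a_0)\,\partial_1G_k(y),\qquad B_k(y)=\frac{1-\chi(y_2/a_0)}{\ee^{-2y_2}-1}\,G_k(y).
\]
Since $\dot Z=\Omega(z')(\ee^{-2Z_2}-1)\be_1+U-U'$, we have
\[
\Omega(z')\,\partial_1G_k(Z)=\Omega(z')A_k(Z)+\tfrac d{dt}B_k(Z)-(U-U')\cdot\nabla B_k(Z),
\]
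and likewise for $\tilde z$. We subtract these identities, integrate in $x'$, and take the $L^2$ norm in $x$.
\begin{itemize}
\item By \eqref{schur}, the terms $\Omega A_k$ differ by $O(Lr^{-1}\|e\|+\|p\|)$.
\item Split $B_k$ into $O(|\ln r|)$ dyadic pieces on which $|y_2|\approx a$, with $a_0\ls a\ls1/k$. By \eqref{schur} with $H=1/a$, the terms $B_k$ differ by $O(|\ln r|\|e\|+r\|p\|/L)$.
\item We have $\|\nabla B_k\|_{L^1}\ls1/(Lr)$. So replacing $\tilde U-\tilde U'$ by $U-U'$ in the last term costs $O(\|p\|/r)$. By \eqref{modU}, $|U-U'|\ls L(|Z|+1/k)$. Where $|Z|\le C/k$, \eqref{schur} with $H=a^{-2}$ bounds the remaining difference by $C(\|e\|/r+\|p\|)$. Elsewhere only $\nabla B_k(\tilde Z)$ is present, and $|Z|\ls|e-e'|$ on its support. This gives $O(\|e\|/r)$.
\end{itemize}
Multiplying by $R|\fm^\sharp|\ls r^{1+2\eps}$ proves \eqref{tail}.

\step{Step 4: conclusion.}
Since $\lambda\ge L$, the sum of \eqref{tail} over the $O(L)$ frequencies has weighted norm $O(r^{2\eps}\cD/r)$. By \eqref{dphi}, the near field contributes $O(r^\beta(|\ln r|+L)\|e\|+\delta)$ to the third term of \eqref{comp}. By \eqref{modU}, $|U(\tilde z)-U(z)|\ls L|e|+\delta$. Insert these bounds, Step 2 and Proposition~\ref{prop:stab} into \eqref{comp} and \eqref{energy}. For $r\le r_1$ we obtain
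\[
r\,\big|\|p\|_{L^2(\cS_1)}\big|_\lambda\ls(r^{\eps/2}+1/A)\,\cD+|\Sigma|_\lambda .
\]
Together with \eqref{large}, this gives
\[
\cD\le C(r_1^{\eps/2}+1/A)\,\cD+C(r_1)L(\cE+\delta).
\]
Fix $r_1$ small, and take $A$ large. As $\cD$ is finite, we get $\cD\le CL(\cE+\delta)$, and then $|\Sigma|_\lambda\le CL(\cE+\delta)$, with $C$ independent of $A$.

Near a vortex, $|X-\tilde X|\ls r|e|+|h_j-\tilde h_j|$. Elsewhere $X=X^\circ$ and $\tilde X=\tilde X^\circ$. Integrating \eqref{outer}, \eqref{acc} and $|\dot e|\le p$ in time, we find
\[
\cE\le\frac C\lambda\big(\cD+|\Sigma|_\lambda\big)\le\frac CA(\cE+\delta).
\]
Fix $A$ so large that $\cE\le\delta$. This choice depends neither on $\delta$ nor on $t_0$. Then $E(t)\le\delta^{1-A(t-t_0)}$. Letting $\delta\to0$ shows that $E(t)=0$ for $t\le\min(T,t_0+1/(2A))$. Finitely many such steps cover $[0,T]$, and Theorem~\ref{thm:main} is proved. \qed

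\end{document}
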